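\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\DeclareMathOperator{\dv}{div}
\title{The P\'olya--Szeg\H{o} inequalities for all exponents\\ and for polygons with $n$ convex vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $n\ge3$ and $1\le q<\infty$. We prove that the regular $n$-gon is the only minimizer of the Dirichlet Sobolev constant $\inf\int|\nabla u|^2/\|u\|_q^2$ among simple polygons of given area with at most $n$ convex vertices. Any number of reflex vertices is allowed. The inequality was known for $1\le q\le2$ and polygons with at most $n$ sides. In that range of exponents our result answers a question of Wang, and it is new for torsion and for the first eigenvalue. We cut the polygon into cells with concave Dirichlet chains and compare these with right triangles by potential theory in the hyperbolic plane. For $q\ge2$ we prove that the mixed constant of the triangle is strictly convex in its angle. The proof is a maximum principle in a hodograph plane and uses no numerical estimate.
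\end{abstract}

\section{Introduction}
P\'olya and Szeg\H{o} conjectured that, for given area and number of sides, the regular polygon has the largest torsional rigidity and the smallest first Dirichlet eigenvalue \cite{PS}. Both conjectures were proved in November 2026 \cite{W,BBF,Li}. They are the cases $q=1,2$ of the minimization of the scale-invariant quantity
\[
 \Phi_q(P)=|P|^{2/q}\inf_{0\ne u\in H^1_0(P)}\frac{\int_P|\nabla u|^2}{(\int_P|u|^q)^{2/q}} .
\]
Wang \cite[Theorem~1.1]{W} showed that the regular $n$-gon $R_n$ minimizes $\Phi_q$ among polygons with at most $n$ sides whenever $1\le q\le2$. We extend this to the whole range of the Sobolev embedding, and we count only the \emph{convex} vertices, those with interior angle less than $\pi$. Vertices with angle greater than $\pi$ are \emph{reflex}, and flat vertices are ignored.

\begin{theorem}\label{main}
Let $n\ge3$ and $1\le q<\infty$. If a simple polygon $P$ has at most $n$ convex vertices, then
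\[
 \Phi_q(P)\ge\Phi_q(R_n),
\]
with equality only when $P$ is a regular $n$-gon.
\end{theorem}

For $n\ge5$ and $1\le q\le2$ this answers \cite[Question~20.1]{W}. For $n\ge5$ and $q>2$ we know of no earlier proof, even for convex polygons.

\paragraph{The ingredients.}
Write $D(v)$ for the Dirichlet integral. For a domain $Q$ with a marked Dirichlet part of its boundary, put
\[
 \E(Q)=\inf\Bigl\{D(v):\ v=0\text{ on the Dirichlet part},\ \frac1{|Q|}\int_Q|v|^q=1\Bigr\}.
\]
For $0<\theta<\pi/2$ let $T_\theta$ be the right triangle with vertices $O=(0,0)$, $M=(a,0)$ and $A=(a,a\tan\theta)$. Its Dirichlet side is the \emph{base} $MA$. The \emph{profile} $\F(\theta)=\E(T_\theta)$ does not depend on $a$.

\emph{A comparison for cells with a concave base.} Proposition~\ref{half} bounds $\E$ from below by $\F$ for a class of nonconvex cells. We double a cell across its Neumann chain and write its area density as a limit of mixtures of densities with one conical point. For each of these we symmetrize the base and then straighten it.

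\emph{A partition that does not count reflex vertices.} Proposition~\ref{partition} cuts a polygon into such cells. The opening of each cell is bounded below in terms of its share of the energy.

\emph{Convexity of the profile.} The cell estimates are added with the help of a tangent line.

\begin{theorem}\label{convex}
For $1\le q<\infty$ the profile is twice differentiable and $\F''>0$ on $(0,\pi/2)$.
\end{theorem}

For $1\le q\le2$ this is \cite[Theorem~A]{W}; the function $F_q(\alpha)$ there equals $2\F(\alpha/2)$ by \cite[Lemma~3.1]{W}. We quote it for $1\le q<2$, and it is the only result of \cite{W} that we assume. Section~\ref{sec:convex} proves the case $q\ge2$. We do not treat $0<q<1$ or stability.

\subsection{Relation to earlier work}
The scheme of partition, cell comparison and angular convexity comes from Bogosel, Bucur and Fragal\`a \cite{BBF0,BBF} and Wang \cite{W}. It has its origin in the work of Solynin and Zalgaller on capacity \cite{SZ}. For $1\le q\le2$, Wang proved Theorem~\ref{main} when $n=3,4$, when $P$ has $n$-fold rotational symmetry, and when $P$ is close to $R_n$. For general $P$ he obtained the bound with $R_{n+1}$ in place of $R_n$.

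We adapt several of his devices. They are the circular symmetrization and the motion of the last facet \cite[Section~17]{W}, the cuts along shortest paths and the release of edges \cite[Section~4.2]{W}, and the filling of a reflex corner \cite[Lemma~18.1]{W}. Wang and Li \cite{Li} both compare convex cells by writing conformal densities as mixtures. The hyperbolic mixture used here differs from theirs in that it keeps the curvature of the Dirichlet chain fixed.

The proofs of angular convexity at $q=2$ in \cite{W,Li} rest on explicit numerical bounds, and \cite{BBF} asks for a transparent proof of the eigenvalue inequality. The present proof for $q\ge2$ needs no such bounds. It uses Payne's $P$-function \cite{Sperb} as a coordinate. Our nodal arguments for uniqueness are in the spirit of \cite{Lin,DGP}; uniqueness for the Dirichlet problem in convex domains was recently proved in \cite{CLPZZ,BCDT}. Monotonicity for mixed problems in triangles is studied by moving planes in \cite{LY}.

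\section{Comparison of a half-cell with a right triangle}
A \emph{cap} is a simple polygon $C$ whose boundary is divided at two \emph{junctions} into a Dirichlet chain and a Neumann chain, with no reflex angle at an inner vertex of the Neumann chain. Its \emph{opening} $\Theta(C)$ is $\pi$ minus the sum of the exterior turns at those inner vertices. By the angle sum of a polygon,
\begin{equation}\label{gb}
 \Theta(C)+\pi=\sum(\pi-\text{interior angle}),
\end{equation}
where the sum runs over the vertices of the Dirichlet chain, junctions included. A \emph{cell} is a cap with $\Theta>0$ whose Dirichlet chain has convex angles at the two junctions and nowhere else. A \emph{half-cell} is a cell with one junction angle at least $\pi/2$. Thus $\Theta<\pi$ for a cell and $\Theta<\pi/2$ for a half-cell.

\begin{proposition}\label{half}
Every half-cell $Q$ satisfies $\E(Q)\ge\F(\Theta(Q))$ for $1\le q<\infty$.
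\end{proposition}

\subsection{Cells in a wedge}
Fix $0<\theta<\pi/2$. Use polar coordinates $(r,\vartheta)$, and put $\mathcal W=\{0<\vartheta<\theta\}$ and $e_\theta=(\cos\theta,\sin\theta)$. A \emph{wedge cell} is a set
\[
 Q=\{x\in\mathcal W:x_1<\gamma(x_2)\},
\]
where $\gamma$ is convex and piecewise affine, $\gamma(0)>0$, and the slopes of $\gamma$ lie in $[0,\cot\theta)$. Its \emph{lower} and \emph{upper} sides lie on the two rays and carry Neumann conditions. The Dirichlet chain ends at a tip $A$ on the upper ray. The outer normals of its facets have polar angles in $[\varphi_*,0]$, where $\varphi_*>\theta-\pi/2$ belongs to the last facet.

Let $G(t)$ be a positive multiple of $t^q$ if $q\ge2$, and of $(t^2+\varepsilon)^{q/2}-\varepsilon^{q/2}$ if $q<2$. Then $f=G'$ is locally Lipschitz, $f(0)=0$, and $f>0$ on $(0,\infty)$. A \emph{monotone solution} is a positive solution of the mixed problem for $-\Delta u=f(u)$ with $u_\vartheta\ge0$. Where $\nabla u\ne0$ write
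\[
 \nabla u=-g\,e,\qquad e=(\cos\varphi,\sin\varphi),\quad g>0,\qquad \sigma=\tfrac12g^2+G(u).
\]
Let $J$ be the rotation by $\pi/2$. Since $\nabla\sigma=D^2u\,\nabla u-\Delta u\,\nabla u$, a computation in the frame $(e,Je)$ gives
\begin{equation}\label{conj}
 \nabla\sigma=g^2J\nabla\varphi,\qquad\text{hence}\qquad \dv(g^2\nabla\varphi)=0 .
\end{equation}

We use two standard corner expansions \cite{Gr}, each of which may be differentiated once. Since $\pi/\theta>2$, at the origin we have
\begin{equation}\label{apex}
 u=u(O)-\tfrac14f(u(O))r^2+O(r^{2+\delta})
\end{equation}
for some $\delta>0$. At a vertex of the Dirichlet chain, after even reflection in the adjacent ray if there is one, $u$ is asymptotic to a positive homogeneous harmonic function of the corner. The limit values of $\varphi$ at all these points therefore lie in $[\varphi_*,\theta]$.

\begin{lemma}[The direction of the gradient]\label{mono}
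A monotone solution on a wedge cell satisfies $u_\vartheta>0$ and $\varphi_*<\varphi<\theta$ in $Q$, and $u_r<0$ on both open Neumann sides. Along the last facet, $g$ strictly decreases towards $A$.
\end{lemma}
\begin{proof}
\emph{Step 1: a first bound.} The function $u_\vartheta$ solves the linearized equation and is positive on the open facets, so it is positive in $Q$. As $u_\vartheta=rg\sin(\vartheta-\varphi)$, we may choose $\vartheta-\pi<\varphi<\vartheta$. On the lower side $u_{\vartheta\vartheta}\ge0$, so $(ru_r)_r<0$ and $u_r<0$. Hence $\liminf\varphi\ge\varphi_*$ at every boundary point off the open upper side. On that side $\liminf\varphi\ge\theta-\pi$. The minimum principle for \eqref{conj} gives $\theta-\pi<\varphi<\theta$.

\emph{Step 2: moving planes.} Extend $u$ by zero to $\mathcal W$. Let $R_\lambda$ be the reflection in the line $x\cdot e_\theta=\lambda$, and let $\mathcal W_\lambda=\mathcal W\cap\{x\cdot e_\theta<\lambda\}$. For $x\in\mathcal W_\lambda$ we have $R_\lambda x\in\mathcal W$, and $R_\lambda x\in Q$ implies $x\in Q$. On the lower ray the outer normal derivative of $u\circ R_\lambda$ is the value of $g\sin(\varphi-2\theta)$ at $R_\lambda x$. It is negative if $\varphi>2\theta-\pi$ there.

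Let $\lambda_0$ be the infimum of those $\lambda>0$ for which $u\circ R_\mu\le u$ in $\mathcal W_\mu$ for all $\mu\ge\lambda$. Suppose $\lambda_0>0$. In the part of $Q$ where $x\cdot e_\theta\ge\lambda_0$ we have $e_\theta\cdot\nabla u\le0$, so $\varphi\ge\theta-\pi/2>2\theta-\pi$. By Step~1, $\varphi>\theta-\pi/2$ also holds in $Q$ near the point of the lower ray with $x\cdot e_\theta=\lambda_0$. Thus the normal derivative above is negative, wherever $R_\lambda x\in Q$, for all $\lambda$ close to $\lambda_0$.

In particular $u\circ R_{\lambda_0}\not\equiv u$ near $O$. The strong maximum principle gives $u\circ R_{\lambda_0}<u$ in $Q\cap\mathcal W_{\lambda_0}$. So $w=(u\circ R_\lambda-u)_+$ is positive on a subset of $\mathcal W_\lambda$ whose area tends to zero as $\lambda\to\lambda_0$. Green's formula, the sign of the boundary term and the Sobolev inequality give
\[
 D(w)\le C\int w^2\le C'\,|\{w>0\}|^{1/2}D(w).
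\]
Hence $w=0$ for $\lambda$ near $\lambda_0$, a contradiction. Therefore $e_\theta\cdot\nabla u\le0$ in $Q$.

\emph{Step 3: conclusion.} The function $e_\theta\cdot\nabla u$ solves the linearized equation and extends evenly across the upper side. It is therefore negative there, and $\varphi=\theta$ on that side. Now the minimum principle gives $\varphi>\varphi_*$. On the last facet Hopf's lemma gives $e\cdot\nabla\varphi<0$. By \eqref{conj}, $\sigma=g^2/2$ strictly decreases towards $A$.
\end{proof}

\begin{lemma}[Straightening the base]\label{wedge}
Every wedge cell $Q$ satisfies $\E(Q)\ge\F(\theta)$.
\end{lemma}
\begin{proof}
Let $\mathcal M(Q)$ be the largest mean of $G(v)$ over test functions $v\ge0$ with $D(v)\le1$. It suffices to prove $\mathcal M(Q)\le\mathcal M(T_\theta)$, and to let $\varepsilon\to0$ if $q<2$.

Consider the wedge cells that have the area of $Q$, have no more facets than $Q$, and whose tip is no farther from $O$. One of them maximizes $\mathcal M$. Indeed, each $\gamma$ is a maximum of boundedly many affine functions with bounded coefficients. Along a maximizing sequence we pass to the limit in these coefficients and discard any limit of slope $\cot\theta$, which contributes no area. We then take a weak limit of the test functions, extended by zero to $\mathcal W$.

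On this optimal cell choose a maximizer $u$. Increasing rearrangement in $\vartheta$ preserves the cell and does not increase the energy \cite{Ka}. After absorbing the Lagrange multiplier in $G$, we may therefore assume that $u$ is a monotone solution.

Suppose the last facet has positive slope. Move $A$ towards $O$. Move the other end of the facet backwards along the preceding facet, or outwards along the lower ray if there is only one facet. The two speeds can be chosen to preserve the area, and for a short time the cell stays in the class. The outward normal velocity $\mathsf v$ of the facet is affine, has mean zero, and is negative at $A$.

Transport $u$ by piecewise affine maps. By Hadamard's formula the derivative of $\frac12D(u)-\int G(u)$ is $-\frac12\int g^2\mathsf v$, taken over the last facet. The corners contribute nothing, since $g=O(d^{\alpha-1})$ with $\alpha>1/2$ at distance $d$ from a corner. Lemma~\ref{mono} shows that the derivative is negative. Multiplying the transported function by a constant to restore its energy then increases $\int G$, a contradiction. So the optimal cell is $T_\theta$.
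\end{proof}

\subsection{A disk with one conical point}
\begin{lemma}\label{cone}
Let $s=\theta/\pi$. Take finitely many points $\xi_k\ne1$ on the unit circle and numbers $r_k\ge0$ with $\tau=2s+\sum r_k<1$. Put
\[
 \rho(z)=|z|^{2s-2}\,|1-z|^{-2\tau}\prod_k|z-\xi_k|^{2r_k}.
\]
If $v\in H^1_0(\mathbb D)$ and $D(v)\le2\F(\theta)$, then $\int_{\mathbb D}(|v|^q-1)\rho\le0$.
\end{lemma}
\begin{proof}
\emph{Step 1: the developed boundary.} Write
\[
 \Psi(z)=\int_0^z\zeta^{s-1}(1-\zeta)^{-\tau}\prod_k(1-\bar\xi_k\zeta)^{r_k}\,d\zeta=z^s\chi(z).
\]
Then $|\Psi'|^2=\rho$, and $\chi$ is holomorphic in $\mathbb D$ and continuous on its closure. The circle is mapped to a polygonal arc $\Gamma$ from a point $A$ to $A'=e^{2i\theta}A$. This arc turns clockwise by $\pi r_k$ at the image of $\xi_k$, in total by less than $\pi-2\theta$. Hence $\Gamma$ and the chord $AA'$ bound a convex set $K$ on the same side of the chord as $0$. Every inner point $X$ of $\Gamma$ sees the chord at an angle greater than $2\theta$, and so lies in the circular segment on $AA'$ whose arc passes through $0$.

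It follows that $0\notin K$. Thus $\arg\Psi$ increases by $2\theta$ along $\Gamma$, and $\chi$ has no zeros. Moreover, if $X$ is off the chord, one of the angles $0XA$, $0XA'$ is obtuse. If $X$ lies in the triangle $0AA'$, this holds because the two angles add up to more than $\pi$. Otherwise it follows from the inscribed angle theorem.

Let $\mathbf t$ be the unit tangent of $\Gamma$ and $\mathbf n=-J\mathbf t$, both turned continuously through the corners. Put $p=X\cdot\mathbf t$ and $\delta=X\cdot\mathbf n$. If $dl$ is arclength and $d\omega\ge0$ is the turning, then
\[
 dp=dl+\delta\,d\omega,\qquad d\delta=-p\,d\omega .
\]
At a zero of $p$ we have $\mathbf n=\pm X/|X|$. Since $K$ lies on the side of $\mathbf n$, the obtuse angle forces $\delta>0$; this is also clear if $\Gamma$ is the chord. So $p$ vanishes only once. The radius decreases to a minimum $r_0$ and then increases. On the two branches $\delta$ is given by nonincreasing functions $\delta_1,\delta_2$ of $r\in(r_0,|A|]$.

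If the end edges make angles $\omega_1,\omega_2$ with the chord, then $\delta_i(|A|)=|A|\cos(\theta+\omega_i)$. Since $\omega_1+\omega_2<\pi-2\theta$, we have $\delta_1+\delta_2>0$ at $r=|A|$, and hence for all $r$.

\emph{Step 2: circular symmetrization.} Let $2\vartheta(r)$ be the increase of $\arg\Psi$ along the part of $\Gamma$ inside radius $r$. Then
\[
 r\vartheta'=y:=\tfrac12(y_1+y_2)>0,\qquad y_i=\delta_i/\sqrt{r^2-\delta_i^2}.
\]
Thus $\vartheta$ increases from $0$ to $\theta$, and $z\chi^{1/s}$ maps the circle to a simple curve. So $\Psi$ is an isometry from $(\mathbb D,\rho)$ onto a domain in the cone of total angle $2\theta$. This domain contains the circles $r<r_0$ and meets the circle of radius $r\in(r_0,|A|)$ in one arc of angle $2\theta-2\vartheta(r)$.

Rearrange $|v|$ on each circle and take half of the resulting domain. We obtain the region $Q^*\subset\mathcal W$ bounded by the curve $\vartheta=\vartheta(r)$. On it we have a test function with energy at most $\F(\theta)$ and the same mean of the $q$th power.

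On the edges $ry_i'=-y_i-y_i^3$, and at the corners $y_i$ jumps downwards. Since $y>0$, we have $(y_1^3+y_2^3)/2\ge y^3$ and hence $ry'\le-y-y^3$. Therefore the distance $ry/\sqrt{1+y^2}$ from $O$ to the tangent of the new curve is positive and nonincreasing. The curve thus turns clockwise, and its normal angle lies in $(\theta-\pi/2,0]$. It is a convex graph with slopes in $[0,\cot\theta)$. Its chordal interpolants bound wedge cells that contain $Q^*$ and whose areas tend to $|Q^*|$. Lemma~\ref{wedge} gives $\E(Q^*)\ge\F(\theta)$, which proves the claim.
\end{proof}

\subsection{Merging the Neumann corners}
Give $\mathbb D$ the metric of curvature $-1$, with distance $d_H$, area $dA_H$ and Laplacian $\Delta_H$. For $0<s<1/2$ put $c=1-s$ and $k_w=\sinh^{-2c}d_H(\cdot,w)$. This function is integrable for $dA_H$.

\begin{lemma}\label{mix}
Let $\Pi=\prod_jk_{w_j}^{t_j}$ be a finite product with $t_j>0$ and $\sum t_j=1$. Then $\Pi$ is the almost everywhere limit of functions that are bounded by $\Pi$ and have the form $\int k_w\,\mu(w)\,dA_H(w)$ with $\mu\ge0$.
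\end{lemma}
\begin{proof}
Let $\mathsf K$ be the operator with kernel $k$. We first write it as a positive sum of resolvents. In the upper half-plane, $\sinh d_H(z,i)=|z^2+1|/(2y)$ for $z=x+iy$. The spherical transform of $k$ is the Fourier transform of the even function
\[
 \mathcal A(\log y)=y^{-1/2}\int_{\mathbb R}k_i(x+iy)\,dx,
\]
and $-\Delta_H$ corresponds to $\lambda^2+1/4$ \cite{He}. For $y>1$ put $\zeta=y-ix$. The binomial series of $(\zeta^2-1)^{-c}$ in the powers $\zeta^{-2c-2j}$ has positive coefficients, and
\[
 \int_{\mathbb R}\zeta^{-\alpha}\bar\zeta^{-\beta}\,dx
 =\frac{2\pi\,\Gamma(\alpha+\beta-1)}{\Gamma(\alpha)\Gamma(\beta)}\,(2y)^{1-\alpha-\beta}>0 .
\]
Hence $\mathcal A(t)$ is a positive combination of the exponentials $e^{-(2c-1/2+2j)|t|}$, $j\ge0$. Since $2c-1/2>1/2$, this gives
\[
 \mathsf K=\Upsilon(-\Delta_H),\qquad
 \Upsilon(x)=\sum_{j\ge0}\frac{a_j}{x+\mu_j},\qquad a_j,\mu_j>0,\quad\Upsilon(0)<\infty .
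\]

For $t>0$ put $\mathsf R_t=t\mathsf K(1+t\mathsf K)^{-1}$. If $\Upsilon$ is replaced by a partial sum, then $1+t\Upsilon$ has one zero to the left of each pole and decreases between its poles. So $t\Upsilon/(1+t\Upsilon)$ is again a positive combination of functions $1/(x+\mu)$ with $\mu>0$. Its value at $0$ is less than one. Passing to the limit, we see that $\mathsf R_t$ has a nonnegative kernel of total mass at most one. (This is the usual stability of Stieltjes functions \cite{SSV}.)

The identity $\mathsf K-\mathsf R_t\mathsf K=\mathsf R_t/t$ gives $\mathsf R_tk_w\le k_w$. By H\"older's inequality $\mathsf R_t\Pi\le\Pi$. Therefore
\[
 \mathsf R_t\Pi=\mathsf K\mu_t,\qquad \mu_t=t(\Pi-\mathsf R_t\Pi)\ge0 .
\]
As $t\to\infty$, $\mathsf R_t$ tends strongly to the identity in $L^2$, because $\Upsilon>0$. Since each $\mathsf R_t$ is a contraction of $L^1$, the same holds in $L^1$. A subsequence of $\mathsf R_t\Pi$ converges almost everywhere to $\Pi$.
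\end{proof}

\begin{proof}[Proof of Proposition~\ref{half}]
Let the junction angles be $\beta<\pi/2\le\beta'$, and put $\theta=\Theta(Q)$ and $s=\theta/\pi$. Map the upper half of $\mathbb D$ conformally onto $Q$, so that the diameter goes to the Neumann chain and $1$ goes to the acute junction. Let $w_j$ be the preimages of the inner Neumann vertices and $\pi c_j$ their exterior turns. Thus $\sum c_j=1-s$. By the Schwarz--Christoffel formula in the variable $z+1/z$, the area density is a constant times
\[
 \prod_j|(z-w_j)(1-w_jz)|^{-2c_j}\;|1-z|^{-2\tau}\prod_k|z-\xi_k|^{2r_k},\qquad \tau=1-2\beta/\pi .
\]
The points $\xi_k$ are of two kinds. The preimages of the reflex vertices and their conjugates occur with $\pi r_k$ equal to the excess of the angle over $\pi$. The point $-1$ occurs with $r_k=2\beta'/\pi-1$. By \eqref{gb}, $\tau=2s+\sum r_k$.

Let $\mathsf P_\xi=(1-|z|^2)/|z-\xi|^2$ be the Poisson kernel. Up to a constant, the area element is
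\[
 \Pi\,\Xi\,dA_H,\qquad \Pi=\prod_jk_{w_j}^{c_j/(1-s)},\qquad \Xi=\mathsf P_1^{\tau}\prod_k\mathsf P_{\xi_k}^{-r_k}.
\]
Take a test function on $Q$ with energy $\F(\theta)$. Its even extension $v\in H^1_0(\mathbb D)$ has energy $2\F(\theta)$. For any $w\in\mathbb D$, the M\"obius map that sends $w$ to $0$ and fixes $1$ carries $k_w\,\Xi\,dA_H$ to a multiple of a measure $\rho\,dx$ as in Lemma~\ref{cone}. Hence $\int(|v|^q-1)k_w\,\Xi\,dA_H\le0$ for every $w$. Lemma~\ref{mix}, Fubini's theorem and dominated convergence give the same inequality with $\Pi$ in place of $k_w$. So the mean of $|v|^q$ on $Q$ is at most one.
\end{proof}

\section{Cutting a polygon into cells}
\begin{proposition}\label{partition}
Let $b,h>0$ and $nb+h=2\pi$. Let $P$ be a simple polygon with at most $n$ convex vertices and no three vertices collinear, and let $\nu$ be an absolutely continuous probability measure on $P$. Then $P$ can be cut into finitely many cells $Q_i$, with Dirichlet chains in $\partial P$, such that
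\[
 \Theta(Q_i)\ge b+h\,\nu(Q_i).
\]
\end{proposition}

For a cap $C$ let $\ell(C)+1$ be the number of convex angles on its Dirichlet chain, junctions included. By \eqref{gb}, $\Theta(C)>0$ implies $\ell(C)\ge1$. Call $C$ \emph{admissible} if its Dirichlet chain lies in $\partial P$, $\Theta(C)>0$, and
\[
 \Theta(C)\ge b\,\ell(C)+h\,\nu(C).
\]
To \emph{release} an edge is to move it from the Dirichlet chain to the Neumann chain. The \emph{size} of a cap is its number of Dirichlet edges plus its number of reflex angles.

We recall some facts about shortest paths in a closed simple polygon. The shortest path from a point $W$ to a fixed vertex is unique, bends only at reflex vertices, and depends continuously on $W$. Let $S(W)$ be its longest straight initial part. If $W_m\to W$, then along a subsequence $S(W_m)=[W_m,U]$ for a fixed vertex $U$, and $[W,U]\subset S(W)$. So the direction of $S(W_m)$ tends to that of $S(W)$ unless $U=W$. Also, a path that avoids $S(W)$ avoids $S(W_m)$ for large $m$. Remove one or several such cuts from the closed polygon. By Fatou's lemma, any finite measure of the component containing a given point is lower semicontinuous in $W$.

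\begin{lemma}[The first cut]\label{start}
The polygon $P$ can be cut into admissible caps.
\end{lemma}
\begin{proof}
\emph{Step 1: a central pseudo-triangle.} A pseudo-triangle is a simple polygon with exactly three convex vertices, its corners. A polygon in general position with $N$ convex vertices can be cut along diagonals into $N-2$ pseudo-triangles \cite[Section~2.2]{RSS}. Give each of them the mass $b$ plus $h$ times its $\nu$-measure. The total is at most $2\pi-2b$. The dual graph is a tree, so there is a pseudo-triangle $\Delta$ such that every \emph{wing}, that is, every component of $P\setminus\overline\Delta$, has mass at most $\pi-b$.

Gluing two polygons along a diagonal lowers the number of convex angles by at least one at each end. A union of $t$ pseudo-triangles glued in this way has at most $t+2$ convex angles. In particular each wing, with its diagonal as Neumann chain, is an admissible cap of opening $\pi$. Let $\eta$ be the measure on $\overline\Delta$ obtained by adding to $h\nu$ the mass of each wing, spread uniformly over its diagonal. Then $\eta(\overline\Delta)\le2\pi-3b$.

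\emph{Step 2: three cuts from a point.} Let $c_1,c_2,c_3$ be the corners of $\Delta$ and $\Gamma_i$ the closed chain opposite $c_i$. For $W\in\overline\Delta$ let $S_j(W)$ be the initial segment of the shortest path in $\overline\Delta$ from $W$ to $c_j$. Once this path meets a chain ending at $c_j$, it follows that chain. It does not meet $\Gamma_j$ after leaving $W$, since otherwise it would cut off a polygon with only two convex angles.

Let $\{i,j,k\}=\{1,2,3\}$ and $W\notin\Gamma_i$. The paths to $c_j$ and $c_k$ and the chain $\Gamma_i$ then enclose a pseudo-triangle with a corner at $W$. Let $\omega_i$ be its angle at $W$, and let $\Delta_i$ be the corresponding component of $\overline\Delta\setminus(S_1\cup S_2\cup S_3)$. Attach to $\Delta_i$ the wings whose open diagonals it contains. The result is a cap $C_i$ of opening $\omega_i$, whose Neumann chain consists of the two segments at $W$. The count in Step~1 gives
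\[
 b\,\ell(C_i)+h\,\nu(C_i)\le b+\eta(\Delta_i).
\]

\emph{Step 3: choice of the point.} Put
\[
 E_i=\Gamma_i\cup\{W\notin\Gamma_i:\ \omega_i\ge b+\eta(\Delta_i)\}.
\]
Off $\Gamma_i$ the function $\eta(\Delta_i)$ is lower semicontinuous. The angle $\omega_i$ is continuous there, except possibly at a reflex vertex $W$ of $\Gamma_j$ or $\Gamma_k$ at which the paths from nearby points $W_m$ bend. In that case the direction from $W_m$ to $W$ is turned from that of the limiting cut towards $\Delta_i$. So $\omega_i$ is upper semicontinuous, and $E_i$ is closed.

At interior points $\sum\omega_i=2\pi\ge\sum(b+\eta(\Delta_i))$. Hence the three sets cover $\overline\Delta$. Since $\Gamma_i\subset E_i$, Sperner's covering lemma gives a point $W\in E_1\cap E_2\cap E_3$. Take the caps $C_i$ with $W\notin\Gamma_i$, together with the wings whose diagonals lie in the cuts.
\end{proof}

\begin{lemma}[Removing a nonconvex junction]\label{extend}
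An admissible cap $C$ with a junction angle at least $\pi$ can be replaced by admissible caps of smaller size that partition it.
\end{lemma}
\begin{proof}
At a flat junction release the adjacent Dirichlet edge. This changes neither $\Theta$ nor $\ell$.

At a reflex junction $U$ prolong the last Neumann edge until it first meets $\partial C$, at a point $X$. The Neumann chain turns by less than $\pi$, so $X$ is an inner point of the Dirichlet chain. We obtain a cap $C'$ with the prolonged Neumann chain and opening $\Theta(C)$, and a cap $C''$ with Neumann chain $UX$ and opening $\pi$. Both have smaller size. The cut creates one convex angle at $U$ and at most two at $X$. Hence
\[
 \ell(C')+\ell(C'')\le\ell(C)+2,\qquad \ell(C')\ge1,\qquad \ell(C'')\ge2 .
\]
Thus $C'$ is admissible, and so is $C''$ unless $\ell(C'')>\ell(C)$.

In the remaining case $\ell(C')=1$ and $\ell(C'')=\ell(C)+1$. The angles $\beta',\beta''$ of the two caps at $X$ are then convex, and $\beta'+\beta''\ge\pi$. By \eqref{gb}, $\Theta(C)=\Theta(C')<\pi-\beta'\le\beta''$. Release the Dirichlet edge of $C''$ at $X$. The opening becomes $\beta''$ and $\ell$ drops to $\ell(C)$, so the new cap is admissible.
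\end{proof}

\begin{lemma}[Cutting towards a convex vertex]\label{sweep}
Let $C$ be an admissible cap with convex junctions $A,B$ and a convex inner vertex $V$ on its Dirichlet chain. Then $C$ can be replaced by admissible caps of smaller size that partition it.
\end{lemma}
\begin{proof}
Let $\eta$ be $h\nu$ plus an atom of mass $b$ at each convex angle of the Dirichlet chain other than $V$. Then $\eta(\overline C)\le\Theta(C)$. For $W$ on the Neumann chain, cut along the initial segment $S(W)$ of the shortest path to $V$. After $W$ this segment meets $\partial C$ only in vertices and whole edges of the Dirichlet chain, and it ends at an inner vertex of that chain. So the components of $\overline C\setminus S(W)$ give caps of smaller size.

Let $C_A$ and $C_B$ be the components containing $A$ and $B$; the first is absent if $W=A$ and the second if $W=B$. Any other component has a straight Neumann chain and no more convex angles than $\ell(C)+1$, so it is admissible. We claim that
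\[
 b\,\ell(C_A)+h\,\nu(C_A)\le\eta(C_A),
\]
and likewise for $C_B$. The only convex angles of the Dirichlet chain of $C_A$ not counted by $\eta$ are $V$ and the new junction. They cannot both occur. Indeed, if $V\in C_A$, the shortest path bends into $C_A$ at the new junction, whose angle then exceeds $\pi$.

The openings of $C_A$ and $C_B$ are continuous in $W$, and they add up to $\Theta(C)$ at inner points of the Neumann chain. So the sets
\[
 E_A=\{W\ne A:\Theta(C_A)\ge\eta(C_A)\},\qquad E_B=\{W\ne B:\Theta(C_B)\ge\eta(C_B)\}
\]
cover the inner points. Each is closed in its domain, by lower semicontinuity. If $A\in E_B$ or $B\in E_A$, cut from that junction. Otherwise both sets contain inner points, and by connectedness they have a common point. Cut from there.
\end{proof}

Proposition~\ref{partition} follows by applying Lemmas~\ref{extend} and~\ref{sweep} repeatedly to the caps of Lemma~\ref{start}. The process ends because sizes decrease, and the final caps are admissible cells.

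\section{Proof of Theorem~\ref{main}}
We use Theorem~\ref{convex}. The test function $a-x_1$ shows that $\F(0+)=0$.

\begin{lemma}\label{cell}
Every cell satisfies $\E(Q)\ge2\F(\Theta(Q)/2)$. If equality holds and $Q$ is a triangle with one Dirichlet side, its two junction angles are equal.
\end{lemma}
\begin{proof}
For a half-cell, Proposition~\ref{half} and strict convexity give $\E(Q)\ge\F(\Theta)>2\F(\Theta/2)$.

Suppose that both junction angles $\beta_A,\beta_B$ are acute. Cut $Q$ along a ray normal to its Dirichlet chain, allowing all intermediate normals at the reflex vertices. The chain lies on the boundary of a convex set, so these rays are disjoint and each leaves $Q$ through the Neumann chain. The two pieces $Q_A,Q_B$ vary continuously, and their openings satisfy $\theta_A+\theta_B=\Theta$. As the foot of the ray tends to $A$, the piece $Q_A$ shrinks to a point and $\theta_A\to\pi/2-\beta_A>0$. The same holds at $B$.

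Let $v$ be a minimizer for $\E(Q)$; its gradient is nonzero almost everywhere. Put $\F=0$ on $(-\infty,0]$, and $\F=+\infty$ on $[\pi/2,\infty)$, a range that the openings never reach. By continuity there is a cut with
\[
 \F(\theta_A)\int_{Q_B}|\nabla v|^2=\F(\theta_B)\int_{Q_A}|\nabla v|^2 .
\]
Both openings are then positive, so both pieces are half-cells. Scale $v$ so that its energies on the pieces are $\F(\theta_A)$ and $\F(\theta_B)$. By Proposition~\ref{half} the mean of $|v|^q$ is at most one on each piece. Hence
\[
 \E(Q)\ge\F(\theta_A)+\F(\theta_B)\ge2\F(\Theta/2).
\]
Equality requires $\theta_A=\theta_B$. For a triangle this means $\beta_A=\beta_B$.
\end{proof}

\paragraph{The inequality.}
Put $\Lambda=2n\F(\pi/n)$. Reflecting a minimizer of $T_{\pi/n}$ gives $\Phi_q(R_n)\le\Lambda$. By Theorem~\ref{convex},
\[
 2\F(\Theta/2)\ge k(\Theta-b)\qquad(0<\Theta<\pi),
\]
with equality only at $\Theta=2\pi/n$, where $k=\F'(\pi/n)>0$ and $0<b<2\pi/n$. Set $h=2\pi-nb$, so that $kh=\Lambda$.

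A small motion of the vertices of $P$ preserves their types. By piecewise affine transport it changes $\Phi_q$ only slightly. So we may assume that no three vertices are collinear. Let $u>0$ be a minimizer on $P$, scaled so that $D(u)=\Lambda$. Apply Proposition~\ref{partition} with $d\nu=\Lambda^{-1}|\nabla u|^2dx$. For each cell,
\begin{equation}\label{chain}
 \E(Q_i)\ge2\F(\Theta(Q_i)/2)\ge k(\Theta(Q_i)-b)\ge kh\,\nu(Q_i)=\int_{Q_i}|\nabla u|^2 .
\end{equation}
Thus the mean of $u^q$ is at most one on every cell, and therefore on $P$. This gives $\Phi_q(P)\ge\Lambda$, and in particular $\Phi_q(R_n)=\Lambda$.

\paragraph{Equality.}
Suppose $P$ has a reflex angle $\pi/\alpha$, so that $\alpha<1$. The minimizer $u$ is bounded and superharmonic. Comparison with the harmonic function of the corner shows that its inner normal derivative on the two sides is at least $cr^{\alpha-1}$. Add to $P$ the triangle spanned by the vertex and the two points at distance $\varepsilon$ on these sides. This keeps the number of convex vertices and adds area $O(\varepsilon^2)$.

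Let $\zeta\ge0$ be a fixed bump function scaled to size $\varepsilon$, centered on an old side and supported in the new polygon. Then $D(\zeta)$ is independent of $\varepsilon$, and $\int\nabla u\cdot\nabla\zeta\le C\varepsilon^2-c\varepsilon^\alpha$. For $t$ a small multiple of $\varepsilon^\alpha$, the function $u+t\zeta$ has larger $L^q$ norm than $u$, and its energy is smaller by at least $c'\varepsilon^{2\alpha}$. Hence $\Phi_q$ strictly decreases. So a polygon with $\Phi_q(P)=\Lambda$ is convex, and the argument above applies to it without perturbation.

Equality then holds throughout \eqref{chain}. Every cell has opening $2\pi/n$, and $u$ restricts to a minimizer for $\E(Q_i)$. On each open Neumann edge $u$ has zero normal derivative and is positive, so the edge lies inside $P$. Since $u$ is analytic, it is symmetric in the line of that edge near the edge, and hence throughout the intersection of $P$ with its mirror image. As $u$ is positive in $P$ and zero on $\partial P$, the line is an axis of symmetry of $P$.

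All these axes pass through the centroid. Hence each cell is a triangle with its apex at the centroid, and by Lemma~\ref{cell} it is isosceles. Neighboring triangles share a leg, so $P$ is a regular $n$-gon.\qed

\section{Convexity of the profile}\label{sec:convex}
We prove Theorem~\ref{convex} for $q\ge2$. Put $G(t)=t^q/q$, $m=1/q$ and $T=T_\theta$. By rearrangement in $\vartheta$ there is a minimizer $u$ that is a monotone solution. Choose $a$ and the amplitude of $u$ so that
\begin{equation}\label{norm}
 -\Delta u=u^{q-1},\qquad \frac1{|T|}\int_TG(u)=m .
\end{equation}
Then $\F(\theta)=D(u)=|T|=\frac12a^2\tan\theta$. By Lemma~\ref{mono}, $0<\varphi<\theta$ in $T$. We have $\varphi=0$ on the lower side and the base, and $\varphi=\theta$ on the upper side. The corner expansions give $u\in H^2(T)\cap C^{1,\delta}(\overline T)$, and $\nabla u\ne0$ on $T^*=\overline T\setminus\{O,A\}$.

\subsection{Nodal domains and dependence on the angle}
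Put
\[
 L=-\Delta-(q-1)u^{q-2},\qquad \psi=u+\tfrac{q-2}2\,x\cdot\nabla u .
\]
The function $\psi$ is the derivative at $\lambda=1$ of the family of solutions $\lambda u(\lambda^{(q-2)/2}x)$. So $L\psi=0$, and $\psi$ satisfies both Neumann conditions. A \emph{nodal domain} of $w$ is a component of $\{w\ne0\}$ in $\overline T$.

\begin{lemma}\label{nodal}
Let $w\in H^1(T)\cap C(\overline T)$ solve $Lw=0$.
\begin{enumerate}
\item[(a)] Every nodal domain meets $\partial T$.
\item[(b)] If $w$ satisfies both Neumann conditions, a nodal domain that misses the base meets both Neumann sides.
\end{enumerate}
Statement \textup{(b)} also holds for the difference of two monotone solutions of $-\Delta u=u^{q-1}$ on triangles homothetic from $O$, restricted to the smaller triangle.
\end{lemma}
\begin{proof}
Suppose a nodal domain $\omega$ misses the base and the upper side, and in case (a) also the lower side. The quadratic form of $L$ vanishes on $w\mathbf 1_\omega$. The function $-\partial_1u$ is a positive solution that satisfies the Neumann condition on the lower side. By Picone's identity $w\mathbf1_\omega$ is a multiple of $-\partial_1u$. This is impossible, since $-\partial_1u>0$ on the open base.

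For a difference, say $u_1>u_2$ on $\omega$, extend $u_1$ by zero and slide it. Let $t>0$ be the supremum of the shifts for which $u_1(x+(t,0))>u_2(x)$ at some $x\in\omega$. Then there is a contact point in $\overline\omega$, at which equality holds and $x+(t,0)$ lies in the closed triangle of $u_1$. Since $u_1$ strictly decreases in $x_1$, every contact point lies in $\omega$. By the strong maximum principle, after reflection in the lower side, the contact set is open in $\omega$. It is also closed, so it equals $\overline\omega$, a contradiction.

If $\omega$ misses the lower side instead, use the direction $e_\theta$.
\end{proof}

\begin{lemma}\label{unique}
The monotone minimizer satisfying \eqref{norm} is unique. Its linear pullback to a fixed triangle is a $C^1$ function of $\theta$ with values in $H^1$. Along the upper side, as $r$ increases, $\psi$ never takes a positive value after a negative one.
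\end{lemma}
\begin{proof}
For $q=2$ all this follows from simplicity of the first eigenvalue. Let $q>2$.

Let $w$ be as in either case of Lemma~\ref{nodal}(b). Suppose that $w(O)=0$ and that $w$ is either zero or positive on the open base. We claim $w\equiv0$. By the Sobolev inequality the nodal domains that miss the base have area bounded below, so there are finitely many. If $w\not\equiv0$, Harnack's inequality and analyticity show that $w$ takes both signs in every neighborhood of $O$. Thus $O$ is in the closure of a negative and of a positive nodal domain.

The negative domain misses the base, so it contains a path joining the Neumann sides. The positive domain lies between this path and $O$. It therefore misses the base too, and contains another such path. That path separates the negative domain from $O$, a contradiction.

Given two monotone minimizers, rescale one so that their values at $O$ agree. The claim shows that they coincide. Given $\phi$ in the kernel of the mixed problem for $L$, apply the claim to $\pm(\phi-c\psi)$ with $c=\phi(O)/u(O)$. Since $\psi<0$ on the open base, we get $c=0$ and $\phi=0$. Uniqueness and compactness give continuity in $\theta$. The implicit function theorem then gives $C^1$ dependence.

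By minimality the form of $L$ is nonnegative on the tests $\zeta$ with $\int u^{q-1}\zeta=0$. If it vanishes on such a test, then $L\zeta$ is a multiple of $u^{q-1}$. Pairing with $u$ gives $L\zeta=0$, so $\zeta=0$. It follows that $\{\psi>0\}$ is connected: from two components we could form a nonzero such $\zeta$. Now $\psi(O)>0$. A path in $\{\psi>0\}$ from $O$ to a point of the upper side would separate any earlier negative value from the base and the lower side. This contradicts Lemma~\ref{nodal}(b).
\end{proof}

\begin{lemma}\label{hodo}
The functions $(\varphi,\sigma)$ are local coordinates in $T$ and up to the open Neumann sides. Each level curve of $\varphi$ in $T$ runs from $O$ to $A$, and along it $\sigma$ decreases from $\sigma_0=G(u(O))$ to $0$. On the upper side $\kappa=Je\cdot\nabla\varphi$ is positive, and $c(r)=r-1/\kappa$ is nonnegative and nondecreasing.
\end{lemma}
\begin{proof}
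For $0<\varphi_0<\theta$, the function $g\sin(\varphi-\varphi_0)$ is a directional derivative of $u$. It is positive on the open upper side and negative on the complementary open arc of $\partial T$. By Lemma~\ref{nodal}(a) it has exactly two nodal domains. A critical zero in $T$ would be surrounded by at least four sectors of alternating sign, which is impossible in the plane. So $\nabla\varphi\ne0$ in $T$. Hopf's lemma gives $\kappa>0$ on the Neumann sides. The first two assertions now follow from \eqref{conj}.

For $0\le t<|A|$ consider the rotation field
\[
 w_t=J(x-te_\theta)\cdot\nabla u=g\,(x-te_\theta)\cdot Je .
\]
It solves $Lw_t=0$ and vanishes on the upper side, where its inner normal derivative is $g\kappa(c-t)$. Since $w_0=u_\vartheta>0$, we have $c\ge0$. For $t>0$, $w_t$ is negative on the lower side and equals $g(x_2-t\sin\theta)$ on the base. Suppose $r_1<r_2$ and $c(r_1)>t>c(r_2)$. By Lemma~\ref{nodal}(a), a positive path joins $r_1$ to the part of the base above height $t\sin\theta$. A negative path joins $r_2$ to the rest of the base or to the lower side. These paths must cross, a contradiction.
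\end{proof}

\subsection{A potential in the hodograph plane}
The equation for $u$ says that the vector-valued form
\begin{equation}\label{X}
 d\X=(\sigma-m)\,dx-\nabla u\,du
\end{equation}
is closed. Normalize its primitive by $\X(O)=0$. Along each side of $T$, $d\X$ is parallel to that side. So $\X$ is tangent to the Neumann sides and $\X_1$ is constant on the base. Since $\dv\X=2(G(u)-m)$ has mean zero, that constant is zero. In particular $\X(M)=\X(A)=0$.

On the upper side write $\X=\xi(r)e_\theta$. Stretching the minimizer in $x_2$ gives the first equality below. The second is the divergence theorem for the field $(-\X_1,\X_2)$:
\begin{equation}\label{torque}
 \F'(\theta)=\frac1{\sin\theta\cos\theta}\int_T\bigl((\partial_1u)^2-(\partial_2u)^2\bigr)=2\int_0^{|A|}\xi\,dr .
\end{equation}
A dot will denote a derivative in $\theta$. From $\F=\frac12a^2\tan\theta$ and $0<\varphi<\theta$ we get
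\begin{equation}\label{eps}
 \epsilon:=-\frac{\dot a}a=\frac{\int_T(\partial_2u)^2}{D(u)\sin\theta\cos\theta}\in(0,\tan\theta).
\end{equation}

Now put
\[
 \Y=\X-(\sigma-m)x,\qquad I(u,\sigma)=\int_0^u\sqrt{2\sigma-2G(t)}\,dt,\qquad V=\Y\cdot e-I(u,\sigma).
\]
Then $d\Y=g\,e\,du-x\,d\sigma$ and $I_u=g$. In particular $\Y=O(r^3)$ at $O$. Regard $V$ as a function of $(\varphi,\sigma)$, and let $I_\sigma$ be the partial derivative of $I$ at fixed $u$. Using $du=-g\,e\cdot dx$ we find
\begin{gather*}
 V_\varphi=\Y\cdot Je,\qquad V_\sigma=-x\cdot e-I_\sigma,\\
 V_{\varphi\varphi}=-\Y\cdot e,\qquad V_{\varphi\sigma}=-x\cdot Je,\qquad
 V_{\sigma\sigma}=\int_0^u(2\sigma-2G(t))^{-3/2}\,dt .
\end{gather*}
The last formula determines $u$ from $\sigma$ and $V_{\sigma\sigma}$. Writing $I=N(\sigma,V_{\sigma\sigma})$, we obtain
\begin{equation}\label{pde}
 V_{\varphi\varphi}+V+N(\sigma,V_{\sigma\sigma})=0 .
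\end{equation}
The function $N$ does not depend on $\theta$. Its derivative in the second variable is $g/g^{-3}=g^4$, which decreases as $u$ increases at fixed $\sigma$. So \eqref{pde} is elliptic and concave, with linearization
\[
 \LL=\partial_\varphi^2+g^4\partial_\sigma^2+1 .
\]
Differentiating \eqref{pde} gives
\begin{equation}\label{sub}
 \LL V_\varphi=0,\qquad \LL V_{\varphi\varphi}\ge0,\qquad \LL\dot V=0,
\end{equation}
where $\dot V$ is taken at fixed $(\varphi,\sigma)$.

Since $V_{\varphi\sigma}=-u_\vartheta/g<0$, integration from $O$ along the level curves of $\varphi$ gives $V_\varphi\ge0$. By reflection, $V_\varphi=V_{\varphi\varphi\varphi}=0$ on both Neumann sides. Hence $V_{\varphi\varphi}\ge0$ on the lower side and $V_{\varphi\varphi}\le0$ on the upper side. Differentiating the two Neumann conditions in $\theta$ gives
\begin{equation}\label{neu}
 \dot V_\varphi=0\ \text{ on the lower side},\qquad \dot V_\varphi=-V_{\varphi\varphi}\ge0\ \text{ on the upper side}.
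\end{equation}

\paragraph{Boundary values of $\dot V$.}
Let a prime denote the derivative in $\theta$ at a point $x$ that is carried along by the linear maps between the triangles. At fixed $(\varphi,\sigma)$ the expression for $V$ is stationary in $x$. Therefore
\begin{equation}\label{dotV}
 \dot V=\bigl(\X'-(\sigma-m)x'\bigr)\cdot e-g\,u' .
\end{equation}
The function $u'\in H^1$ solves the linearized mixed problem with a source $\dv(B\nabla u)$, where $B$ is a constant matrix. It is therefore bounded, $C^1$ on $T^*$, and smooth in $T^*$ off the base. Schauder estimates on dyadic annuli give $|\nabla u'|\le C/d$, where $d$ is the distance to $\{O,A\}$. These bounds are locally uniform in $\theta$.

We have $g=O(d)$ at $O$ and $g=O(d^\delta)$ at $A$. Differentiate \eqref{X} in $\theta$ and integrate from these vertices. This shows that $\X'$ is continuous on $\overline T$, is $O(r)$ at $O$, and vanishes at $A$. Thus $\dot V$ is continuous on $T^*$, and
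\begin{equation}\label{bv}
 \begin{gathered}
 \dot V=O(r)\ \text{ at }O,\qquad \dot V=m\dot A\cdot e+o(1)\ \text{ at }A,\\
 \dot V=\epsilon a(\sigma-m)=\epsilon V_{\varphi\varphi}\ \text{ on the base}.
 \end{gathered}
\end{equation}

\subsection{A maximum principle}
The family $\lambda^{(q+2)/2}V(\varphi,\lambda^{-q}\sigma)$ solves \eqref{pde}. Its derivative at $\lambda=1$ is
\[
 S=\tfrac{q+2}2V-q\sigma V_\sigma=\tfrac{q+2}2\,\Y\cdot e+q\sigma\,x\cdot e-ug ,
\]
where we used the homogeneity relation $ug+q\sigma I_\sigma=\frac{q+2}2I$. So $\LL S=0$, and $S_\varphi=0$ on both Neumann sides. Differentiating the same relation gives $S_\sigma=-\psi/g$.

\begin{lemma}\label{S}
We have $S>0$ on $T^*$. Moreover $S\sim\frac12u(O)^qr$ at $O$, and $\liminf S>0$ at $A$.
\end{lemma}
\begin{proof}
The behavior at $O$ follows from \eqref{apex}. At $A$ we have $S=\frac{q+2}2mA\cdot e+o(1)$. On the base $S=a\bigl(\frac{q+2}2m+\frac{q-2}2\sigma\bigr)>0$. Along the upper side $dS/dr=\kappa g\psi$. By Lemma~\ref{unique}, $S$ first increases and then possibly decreases there, so it is positive on that side. Finally $\LL\cos\varphi=0$. Hence $S/\cos\varphi$ solves an elliptic equation without a term of order zero, and it satisfies the Neumann condition on the lower side. The minimum principle completes the proof.
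\end{proof}

By the \emph{outer derivative} we mean $-\partial_\varphi$ on the lower side and $\partial_\varphi$ on the upper side.

\begin{lemma}\label{mp}
Let $H$ be continuous on $T^*$ and $C^2$ off the base, with $\LL H\le0$ and $H=O(r)$ at $O$. Let $\omega$ be a component of $\{H<0\}$ in $T^*$ that misses the base. Suppose that $\liminf H\ge0$ along every sequence in $\omega$ tending to $A$. Then $\omega$ contains a point of a Neumann side at which the outer derivative of $H$ is negative.
\end{lemma}
\begin{proof}
Suppose not, and put $-t=\inf_\omega H/S$, so that $0<t<\infty$. By the strong minimum principle and Hopf's lemma for $H/S$, this infimum can be approached only at $O$.

Put $y=\sigma_0-\sigma$ and $B=\sqrt{y\log(1/y)}$. By \eqref{apex}, $y$ is comparable to $r^2$ and $g^2=2y(1+O(r^\delta))$. Since
\[
 4y^2B_{yy}+B=-\sqrt y\,(\log(1/y))^{-3/2},
\]
we have $\LL B<0$ for $r\le r_1$ if $r_1$ is small. Also $B_\varphi=0$ and $B/r\to\infty$ at $O$. Choose $0<t'<t$ with $H+t'S\ge0$ on $\overline\omega\cap\{r=r_1\}$. For $\varepsilon>0$ the function $H+t'S+\varepsilon B$ is positive near $O$. The minimum principle for its quotient by $S$ shows that it is nonnegative on $\omega\cap\{r<r_1\}$. Letting $\varepsilon\to0$ gives $H/S\ge-t'$ near $O$, a contradiction.
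\end{proof}

\subsection{Proof of Theorem~\ref{convex} for $q\ge2$}
\emph{Step 1: a lower bound at the apex.} Put $H=\dot V-\epsilon V_{\varphi\varphi}$. By \eqref{eps} and \eqref{sub}, $\LL H\le0$. By \eqref{neu} its outer derivative is nonnegative on both Neumann sides. By \eqref{bv} it vanishes on the base, and at $A$
\[
 H=m(\dot A+\epsilon A)\cdot e+o(1)=ma\sec^2\theta\,\sin\varphi+o(1).
\]
Lemma~\ref{mp} gives $H\ge0$. Since $\Y=O(r^3)$, it follows that $\dot V\ge-Cr^3$ near $O$.

\emph{Step 2: the sign on the upper side.} Put $Z=\dot V+V_\varphi$, so that $\LL Z=0$. By \eqref{neu}, the outer derivative of $Z$ is zero on the upper side and nonpositive on the lower side. Since $\dot A=(\tan\theta-\epsilon)A+JA$, at $A$ we have
\begin{equation}\label{ZA}
 Z=m(\tan\theta-\epsilon)\,A\cdot e+o(1),\qquad\text{so}\qquad\liminf Z>0 .
\end{equation}
On the base $Z=\epsilon a(\sigma-m)+V_\varphi$, which is nonnegative where $\sigma\ge m$. By Lemma~\ref{mono}, $\sigma$ decreases along the base towards $A$. So
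\[
 V_\varphi=\int_{x_2}^{a\tan\theta}(m-\sigma)\,dx_2+(m-\sigma)x_2\ge(m-\sigma)\,a\tan\theta .
\]
By \eqref{eps}, $Z\ge0$ also where $\sigma<m$.

Suppose $Z<0$ at a point of the upper side. For small $t>0$, the function $H=Z+tS$ is negative there too. By Lemma~\ref{mp}, the component of $\{H<0\}$ containing this point meets the lower side. It therefore contains a path that separates $O$ from the base and from $A$. By Step~1 and Lemma~\ref{S}, $H>0$ in a punctured neighborhood of $O$. The component of $\{H>0\}$ containing this neighborhood stays away from the base and from $A$. The outer derivative of $-H$ is nonnegative on both Neumann sides. This contradicts Lemma~\ref{mp} applied to $-H$. Hence $Z\ge0$ on the upper side.

\emph{Step 3: the second derivative.} Let $U(r)=u(re_\theta)$, and take dots at fixed $r$. On the upper side $V_\varphi=0$, and \eqref{dotV}, applied to the moving point $re_\theta$, gives $Z=\dot\xi-g\dot U$. We also have
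\[
 \xi_r=G(U)-\tfrac12U_r^2-m,\qquad U_r=-g,\qquad g_r+\kappa g=U^{q-1}.
\]
These give $Z_r=\kappa g\dot U$, and hence $\dot\xi=Z+(r-c)Z_r$. Since $\xi(|A|)=0$, we may differentiate \eqref{torque} under the integral. Integration by parts yields
\[
 \F''(\theta)=2\int_0^{|A|}\dot\xi\,dr
 =2\lim_{r\uparrow|A|}\Bigl(\bigl(r-c(r)\bigr)Z(r)+\int_0^rZ\,dc\Bigr).
\]
Both terms are nonnegative, by Step~2 and Lemma~\ref{hodo}. By \eqref{ZA} there are $r_1<|A|$ and $z_1>0$ with $Z\ge z_1$ on $[r_1,|A|)$. For $r>r_1$ the bracket is then at least $z_1(r-c(r_1))\ge z_1/\kappa(r_1)$. Therefore $\F''(\theta)>0$.\qed

\begin{thebibliography}{99}
\bibitem{BCDT} D. Bartolucci, P. Cosentino, R. Dutta and P.-D. Thizy, Uniqueness of positive solutions of the planar Lane--Emden equation on bounded convex domains, arXiv:2612.01713.
\bibitem{BBF0} B. Bogosel, D. Bucur and I. Fragal\`a, Proof of the local version of the P\'olya--Szeg\"o conjecture for the torsional rigidity of polygons, arXiv:2609.23051.
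\bibitem{BBF} B. Bogosel, D. Bucur and I. Fragal\`a, Proof of the polygonal Saint-Venant inequality conjectured by P\'olya--Szeg\"o, arXiv:2611.24573.
\bibitem{CLPZZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong and Y. Zhou, Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains, arXiv:2611.39692.
\bibitem{DGP} L. Damascelli, M. Grossi and F. Pacella, Qualitative properties of positive solutions of semilinear elliptic equations in symmetric domains via the maximum principle, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 16 (1999), 631--652.
\bibitem{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.
\bibitem{He} S. Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.
\bibitem{Ka} B. Kawohl, \emph{Rearrangements and Convexity of Level Sets in PDE}, Lecture Notes in Math. 1150, Springer, 1985.
\bibitem{LY} R. Li and R. Yao, Monotonicity of positive solutions to semilinear elliptic equations with mixed boundary conditions in triangles, arXiv:2401.17912.
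\bibitem{Li} Y. Li, A proof of the polygonal Faber--Krahn inequality, arXiv:2611.27968.
\bibitem{Lin} C.-S. Lin, Uniqueness of least energy solutions to a semilinear elliptic equation in $\mathbb R^2$, Manuscripta Math. 84 (1994), 13--19.
\bibitem{PS} G. P\'olya and G. Szeg\H{o}, \emph{Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, 1951.
\bibitem{RSS} G. Rote, F. Santos and I. Streinu, Pseudo-triangulations --- a survey, arXiv:math/0612672.
\bibitem{SSV} R. Schilling, R. Song and Z. Vondra\v cek, \emph{Bernstein Functions}, 2nd ed., de Gruyter, 2012.
\bibitem{SZ} A. Yu. Solynin and V. A. Zalgaller, An isoperimetric inequality for logarithmic capacity of polygons, Ann. of Math. 159 (2004), 277--303.
\bibitem{Sperb} R. Sperb, \emph{Maximum Principles and Their Applications}, Academic Press, 1981.
\bibitem{W} H. Wang, The P\'olya--Szeg\H{o} inequalities for polygons, arXiv:2611.22305.
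\end{thebibliography}
\end{document}
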